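\documentclass[a4paper, 12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Landweber--Stong Identity for Spin$^c$ Manifolds]{A Short Proof of the Landweber--Stong Identity for Spin$^c$ Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed spin$^c$ manifold of dimension $2q+2$, with $q$ even, and let $v_q(M)$ be its $q$-th Wu class. We give a short proof that every torsion class $t\in H^q(M;\Z)$ satisfies
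\[ \langle \rho_2(t)\cdot Sq^2\rho_2(t),[M]\rangle=\langle \rho_2(t)\cdot Sq^2v_q(M),[M]\rangle, \]
where $\rho_2$ is reduction mod $2$. For $q=4n$ this is a theorem of H.~Yang, which extends work of Landweber and Stong on spin manifolds. Using connective $K$-theory, we reduce the identity to the fact that, for an integral class $x$ of degree $q$, the operation $Sq^3Sq^1$ sends both $x\cdot Sq^2x$ and $Sq^qSq^2x$ to $(Sq^3x)^2$.

The argument also recovers the theorem of Landweber and Stong. It confirms Yang's conjecture that, for each $n\ge1$, some $(8n{+}2)$-dimensional spin$^c$ manifold has $Sq^3v_{4n}\neq0$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Homology and cohomology have integer coefficients unless others are displayed. We write $TH^*(X)$ for the torsion subgroup of $H^*(X)$, $\rho_2$ for reduction mod $2$, and $\beta$ for the Bockstein of $\Z\xrightarrow{\times2}\Z\to\Z/2$, so that $Sq^1=\rho_2\beta$. Manifolds are smooth, closed and oriented. A manifold $M$ has fundamental class $[M]$, Stiefel--Whitney classes $w_i(M)$ and Wu classes $v_i(M)$. The Kronecker product is written $\langle\cdot\,,\cdot\rangle$.

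For a manifold of dimension $4n+1$, Browder \cite[Lemma 5]{br62} showed that
\[ \langle x\cdot Sq^1x,[M]\rangle=\langle x\cdot Sq^1v_{2n}(M),[M]\rangle \quad\text{for all } x\in H^{2n}(M;\Z/2). \]
Landweber and Stong \cite[Proposition 1.1]{ls87} found the corresponding identity for $Sq^2$, valid for integral classes of degree $4n$ on spin manifolds of dimension $8n+2$. It was extended to torsion classes on spin$^c$ manifolds by Crowley and Yang \cite[Theorem 2.2]{cy20} for $n=1$, and by Yang \cite[Theorem 1.2]{ya25} for all $n$. The ten-dimensional identity has recently been revisited in \cite{six}, in connection with the realization of homology classes.

The purpose of this paper is to give a short proof of Yang's theorem, which is the case $q=4n$ of the following statement.

\begin{theorem}\label{thm:main}
Let $q$ be even and let $M$ be a spin$^c$ manifold of dimension $2q+2$. Then every $t\in TH^q(M)$ satisfies
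\begin{equation}\label{eq:main}
\langle \rho_2(t)\cdot Sq^2\rho_2(t),[M]\rangle=\langle \rho_2(t)\cdot Sq^2v_q(M),[M]\rangle .
\end{equation}
\end{theorem}

\begin{remark}
The proof in \cite{ya25} first uses two results from \cite{ls87} to show that the left side of \eqref{eq:main} is given by some nonzero universal class $\Theta$. Most of the work lies in identifying $\Theta$. This requires the Steenrod module structure of a cofibre in nine consecutive degrees, a bordism computation by means of a map to a product of $32$ Eilenberg--MacLane spaces, and separate arguments for $n=1$ and $n=2$. The proof below has no unknown class to identify and treats all $q$ at once. It uses no result of \cite{ls87}, \cite{cy20} or \cite{ya25}, and rests on the classical facts listed in Section \ref{s:pre}.
\end{remark}

\begin{remark}
Two ideas are retained from the earlier proofs. The comparison of $K(\Z,q)$ with its stabilization is due to Landweber and Stong. The use of an integral lift of $w_2$ to annihilate torsion classes is due to Crowley and Yang. In addition, the role of $Sq^3Sq^1$ in detecting torsion in connective $K$-theory is familiar from the work of Adams \cite[Part III, \S16]{ad74} and Margolis \cite{mar74}.
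\end{remark}

\begin{remark}
The case $q\equiv2\pmod 4$ is one of the two left open in \cite[Remark 1.5]{ya25}. In \cite[Remark 1.4]{ya25} it is asked whether \eqref{eq:main} holds for classes that are not torsion. It does not. For $q=2k>0$, take $M=\CP^3\times(\CP^2)^{k-1}$, with degree two generators $a,b_1,\dots,b_{k-1}$, and let $x=ab_1\cdots b_{k-1}$. Modulo $2$ we have $x\cdot Sq^2x=a^3b_1^2\cdots b_{k-1}^2\ne0$. The total Wu class is $\prod_i(1+b_i)$, so $v_q(M)=0$.
\end{remark}

Our proof also yields the spin theorem, and therefore both of the statements shown to be equivalent in \cite[Theorem 1.1]{ya25}.

\begin{corollary}[Landweber--Stong]\label{coro:spin}
If $q=4n>0$ and $M$ is a spin manifold of dimension $8n+2$, then \eqref{eq:main} holds for every $t\in H^{4n}(M)$.
\end{corollary}

For $q=4n$, the first part of the next corollary is \cite[Corollary 1.6]{ya25}, and the second was conjectured in \cite[Remark 1.10]{ya25}.

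\begin{corollary}\label{coro:wu}
Let $q\ge4$ be even.
\begin{enumerate}
\item Every spin$^c$ manifold $M$ with $\dim M\le 2q+1$ has $\beta(Sq^2v_q(M))=0$, and hence $Sq^3v_q(M)=0$.
\item Some spin$^c$ manifold $M$ of dimension $2q+2$ has $Sq^3v_q(M)\neq0$.
\end{enumerate}
\end{corollary}

Here is the plan. The pair $(M,t)$ defines a torsion element $\alpha$ in the connective $K$-homology of $K(\Z,q)$. Section \ref{s:pre} introduces an operation $D$, from mod $2$ homology to connective $K$-homology, which is adjoint to $Sq^3Sq^1$. Section \ref{s:exis} shows that an odd multiple of $\alpha$ agrees stably with some $D\omega$. Section \ref{s:ker} shows that the difference does not contribute to the identity. In Section \ref{s:main} we check the identity on $D\omega$ and deduce Theorem \ref{thm:main} and the corollaries.

\section{Preliminaries}\label{s:pre}

Since $H^0(M)$ is torsion free, we assume from now on that $q\ge2$ is even. Based spaces are regarded as suspension spectra, so that their homology is reduced, and manifolds are given a disjoint base point. We omit $\rho_2$ when an integral class occurs in a mod $2$ formula.

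Let $K_j=K(\Z,j)$, with fundamental class $l_j$, and let $f_x\colon X\to K_j$ classify $x\in H^j(X)$. For a spectrum $E$, the structure maps $\Sigma K_j\to K_{j+1}$ of the Eilenberg--MacLane spectrum $H\Z$ induce
\[ \sigma\colon E_i(K_j)\to E_{i+1}(K_{j+1}),\qquad s\colon E_i(K_j)\to \varinjlim_r E_{i+r}(K_{j+r})=E_{i-j}(H\Z). \]
Let $l$ generate $H^0(H\Z;\Z/2)$. On mod $2$ homology, $s$ is dual to the map $s^*$ which sends $\theta l$ to $\theta l_j$ for each Steenrod operation $\theta$.

Let $ku$ be the connective complex $K$-theory spectrum, so that $\pi_*ku=\Z[b]$ with $|b|=2$. We shall use the following standard facts.

\begin{enumerate}
\item[(F1)] (Bott periodicity and the first $k$-invariant of $ku$; see \cite{ad61}.) There is a cofibration
\[ \Sigma^2ku\xrightarrow{\ b\ }ku\xrightarrow{\ h\ }H\Z\xrightarrow{\ \partial\ }\Sigma^3ku, \qquad\text{and}\qquad h\partial=\beta Sq^2\rho_2 . \]

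\item[(F2)] (\cite[Part III, \S16]{ad74}, \cite{mi58}.) The map $\rho_2h$ embeds $H_*(ku;\Z/2)$ in the dual Steenrod algebra as $\Z/2[\zeta_1^2,\zeta_2^2,\zeta_3,\zeta_4,\dots]$. Here $\zeta_i$ is the conjugate Milnor generator of degree $2^i-1$, and the mod $2$ homology Bockstein is the derivation $\zeta_i\mapsto\zeta_{i-1}^2$.

\item[(F3)] (\cite{abs64}.) The Atiyah--Bott--Shapiro orientation $M\mathrm{Spin}^c\to ku$ gives each spin$^c$ manifold $M$ a class $[M]_{ku}\in ku_{\dim M}(M)$ with $h[M]_{ku}=[M]$.

\item[(F4)] (\cite{se53}.) A basis of $H^*(H\Z;\Z/2)$ is given by the $Sq^Il$ with $I=(i_1,\dots,i_k)$ admissible and not ending in $1$. The kernel of $s^*\colon H^*(H\Z;\Z/2)\to H^{*+q}(K_q;\Z/2)$ is spanned by those whose excess $i_1-i_2-\dots-i_k$ is greater than $q$.

\item[(F5)] (The bar construction \cite{mil67,seg68}.) Take $K_j$ to be a topological abelian group. Then $K_{j+1}=BK_j$ has a filtration $\Sigma K_j=B_1\subset B_2\subset\cdots$ with $B_r/B_{r-1}=\Sigma^rK_j^{\wedge r}$. With a suitable sign, the connecting map $B_2/B_1\to\Sigma B_1$ defines a stable map $\mu\colon K_j\wedge K_j\to K_j$ which acts on cohomology by
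\[ \mu^*=(p_1+p_2)^*-p_1^*-p_2^* . \]
Here $p_1,p_2\colon K_j\times K_j\to K_j$ are the projections, and the cohomology of $K_j\wedge K_j$ is viewed inside that of $K_j\times K_j$.
\end{enumerate}

By (F1) we have $\beta Sq^2\rho_2h=h\partial h=0$. Hence there is a map $c\colon ku\to\Sigma^2H\Z$ with $\rho_2c=Sq^2\rho_2h$. We also set
\[ D=\partial\beta\colon H\Z/2\to\Sigma^4ku, \qquad\text{so that}\qquad \rho_2hD=Sq^1Sq^2Sq^1=Sq^3Sq^1 . \]
These maps induce homomorphisms, natural in the spectrum $X$,
\[ c\colon ku_i(X)\to H_{i-2}(X),\qquad D\colon H_{i+4}(X;\Z/2)\to ku_i(X). \]
For $\alpha\in ku_*(X)$ and a cohomology class $y$, we abbreviate $\langle y,h\alpha\rangle$ to $\langle y,\alpha\rangle$. A Steenrod operation acting on homology through the coefficient spectrum is adjoint to its conjugate acting on cohomology. Both $Sq^2$ and $Sq^1Sq^2Sq^1$ are self-conjugate. Therefore, for $y\in H^*(X;\Z/2)$,
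\begin{align}
\langle Sq^2y,\alpha\rangle&=\langle y,c\alpha\rangle, \label{eq:c}\\
\langle y,D\omega\rangle&=\langle Sq^3Sq^1y,\omega\rangle. \label{eq:D}
\end{align}

\section{Existence of $\omega$}\label{s:exis}

\begin{proposition}\label{prop:omega}
If the order of $\alpha\in ku_{2q+2}(K_q)$ is a power of $2$, then $s(\alpha)=s(D\omega)$ for some $\omega\in H_{2q+6}(K_q;\Z/2)$.
\end{proposition}

We begin with the stable version of this statement.

\begin{lemma}\label{lem:stable}
Every element $a\in ku_i(H\Z)$ whose order is a power of $2$ lies in the image of $D$.
\end{lemma}

\begin{proof}
By (F2), the Bockstein homology of $H_*(ku;\Z/2)$ is $\Z/2[\zeta_1^2]$. This lies in even degrees, so all higher Bocksteins vanish. Thus the $2$-primary torsion of the finitely generated group $H_i(ku)\cong ku_i(H\Z)$ is annihilated by $2$. In particular $2a=0$, so $a$ comes from $ku_{i+1}(H\Z/2)$ under the map $\Sigma^{-1}H\Z/2\to H\Z$.

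By naturality, it now suffices to show that $D=\partial\beta$ is onto for $X=H\Z/2$. The map $\beta\colon H_{*+1}(X;\Z/2)\to H_*(X)$ is onto because $2$ annihilates $H_*(X)$. After interchanging smash factors, $h\colon ku_*(X)\to H_*(X)$ becomes $H_*(ku;\Z/2)\to H_*(H\Z;\Z/2)$, which is injective by (F2). So $b$ acts as zero on $ku_*(X)$, and $\partial$ is onto by (F1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:omega}]
By Lemma \ref{lem:stable}, $s(\alpha)=D\omega'$ with $\omega'\in H_{q+6}(H\Z;\Z/2)$. A sequence of degree $q+6$ has excess greater than $q$ exactly when $i_1\ge q+4$. So by (F4), the kernel of $s^*$ in degree $q+6$ is spanned by $Sq^{q+6}l$ and $Sq^{q+4}Sq^2l$. The operation $Sq^1$ sends these to the independent classes $Sq^{q+7}l$ and $Sq^{q+5}Sq^2l$. Hence the pair $(s^*,Sq^1)$ is injective on $H^{q+6}(H\Z;\Z/2)$. Dually, we can write
\[ \omega'=s(\omega)+\rho_2\beta\omega'',\qquad \omega\in H_{2q+6}(K_q;\Z/2),\quad \omega''\in H_{q+7}(H\Z;\Z/2). \]
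Since $D\rho_2=\partial\beta\rho_2=0$, we obtain $s(\alpha)=Ds(\omega)=s(D\omega)$.
\end{proof}

\section{Describing the Kernel of $s$}\label{s:ker}

The next statement is the analogue for $ku$ of \cite[Lemma 3.4]{ya25}.

\begin{proposition}\label{prop:ker}
If $\alpha\in ku_{2q+2}(K_q)$ is a torsion element with $s(\alpha)=0$, then
\[ \langle l_q\cdot Sq^2l_q,\alpha\rangle=0 . \]
\end{proposition}

The proof compares two polarization formulas. By (F5), and since $Sq^1l_q=0$,
\begin{align}
\mu^*(l_j^2)&=2\,l_j\times l_j \qquad\text{integrally, for even $j$}, \label{eq:pol1}\\
\mu^*(l_q\cdot Sq^2l_q)&=l_q\times Sq^2l_q+Sq^2l_q\times l_q=Sq^2(l_q\times l_q). \label{eq:pol2}
\end{align}

\begin{lemma}\label{lem:ker}
If $\alpha\in ku_{2q+2}(K_q)$ and $s(\alpha)=0$, then $\alpha=\mu_*\gamma$ for some $\gamma\in ku_{2q+2}(K_q\wedge K_q)$.
\end{lemma}

\begin{proof}
In the notation of (F5), $K_{j+1}/B_2$ is $(3j{+}2)$-connected. So for $i\le3j$ the group $ku_{i+1}(B_2)$ injects into $ku_{i+1}(K_{j+1})$, and the pair $(B_2,B_1)$ gives an exact sequence
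\begin{equation}\label{eq:bar}
ku_i(K_j\wedge K_j)\xrightarrow{\ \mu_*\ }ku_i(K_j)\xrightarrow{\ \sigma\ }ku_{i+1}(K_{j+1}).
\end{equation}
(For ordinary homology this sequence goes back to G.~W.~Whitehead \cite{wh55}.) For $j\ge2$, the space $K_j\wedge K_j$ is $(2j{-}1)$-connected with $H_{2j}\cong\Z$. It has $H_{2j+1}=0$, because $H_{j+1}(K_j)=0$. As $\pi_1ku=0$, the first group in \eqref{eq:bar} vanishes for $i<2j$ and for $i=2j+1$. For $i=2j$, evaluation of $l_j\times l_j$ identifies it with $\Z$.

We apply this to $\sigma^r\alpha$, so that $j=q+r$ and $i=2q+2+r\le3j$. By hypothesis $\sigma^r\alpha=0$ for large $r$, and we descend on $r$.
\begin{itemize}
\item For $r\ge3$ we have $i<2j$, so $\sigma$ is injective. Hence $\sigma^3\alpha=0$.
\item For $r=2$ we have $i=2j$, and $\sigma^2\alpha=\mu_*\gamma'$ for some $\gamma'$. Cup products vanish in a suspension, so \eqref{eq:pol1} gives $0=\langle l_j^2,\sigma^2\alpha\rangle=2\langle l_j\times l_j,\gamma'\rangle$ in $\Z$. Hence $\gamma'=0$ and $\sigma^2\alpha=0$.
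\item For $r=1$ we have $i=2j+1$, so $\sigma$ is injective. Hence $\sigma\alpha=0$.
\end{itemize}
The lemma now follows from \eqref{eq:bar} with $r=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ker}]
Write $\alpha=\mu_*\gamma$ by Lemma \ref{lem:ker}. Since $c\alpha$ is torsion, \eqref{eq:pol1} gives
\[ 0=\langle l_q^2,c\alpha\rangle=2\langle l_q\times l_q,c\gamma\rangle\quad\text{in }\Z . \]
So the integer $\langle l_q\times l_q,c\gamma\rangle$ is zero. By \eqref{eq:c} and \eqref{eq:pol2}, its reduction mod $2$ is
\[ \langle Sq^2(l_q\times l_q),\gamma\rangle=\langle l_q\cdot Sq^2l_q,\alpha\rangle. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{The Universal Identity}

\begin{theorem}\label{thm:ku}
Every torsion element $\alpha\in ku_{2q+2}(K_q)$ satisfies
\[ \langle l_q\cdot Sq^2l_q,\alpha\rangle=\langle Sq^qSq^2l_q,\alpha\rangle . \]
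\end{theorem}

\begin{proof}
An integral class $x$ on a space has $Sq^1x=0$ and $Sq^2Sq^3x=Sq^5x$. The Cartan formula therefore gives
\begin{equation}\label{eq:quad}
\begin{split}
Sq^3Sq^1(x\cdot Sq^2x)&=Sq^1Sq^2(x\cdot Sq^3x)\\
&=Sq^1(Sq^2x\cdot Sq^3x+x\cdot Sq^5x)=(Sq^3x)^2 .
\end{split}
\end{equation}
Since $q$ is even, the Adem relations give
\begin{equation}\label{eq:adem}
Sq^3Sq^1Sq^q=Sq^3Sq^{q+1}=Sq^{q+3}Sq^1 ,
\end{equation}
so that $Sq^3Sq^1(Sq^qSq^2l_q)=Sq^{q+3}Sq^3l_q=(Sq^3l_q)^2$. Thus the class
\[ y=l_q\cdot Sq^2l_q+Sq^qSq^2l_q \]
is annihilated by $Sq^3Sq^1$.

Replacing $\alpha$ by an odd multiple, we may assume that its order is a power of $2$. Choose $\omega$ as in Proposition \ref{prop:omega}. Then $\alpha'=\alpha-D\omega$ is a torsion element with $s(\alpha')=0$. The first summand of $y$ vanishes on $\alpha'$ by Proposition \ref{prop:ker}. So does the second, since $\langle Sq^qSq^2l_q,\alpha'\rangle=\langle Sq^qSq^2l,s(\alpha')\rangle$. Hence, by \eqref{eq:D},
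\[ \langle y,\alpha\rangle=\langle y,D\omega\rangle=\langle Sq^3Sq^1y,\omega\rangle=0. \qedhere \]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and the Corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in TH^j(M)$ with $j>0$. The map $f_x$ is zero on rational homology, because the reduced rational cohomology of $K_j$ is spanned by the positive powers of $l_j$. Since $ku_*(X)\otimes\Q\cong H_*(X;\Q)\otimes\pi_*ku$ naturally, $f_{x*}[M]_{ku}$ is a torsion element.

In particular, Theorem \ref{thm:ku} applies to $f_{t*}[M]_{ku}$. Write $v_q=v_q(M)$ and $w_2=w_2(M)=v_2(M)$. Using $Sq^2(t\cdot v_q)=Sq^2t\cdot v_q+t\cdot Sq^2v_q$ and the definition of the Wu classes, we obtain
\begin{equation}\label{eq:wu}
\langle t\cdot Sq^2t,[M]\rangle=\langle v_q\cdot Sq^2t,[M]\rangle
=\langle t\cdot Sq^2v_q,[M]\rangle+\langle v_q\cdot w_2\cdot t,[M]\rangle .
\end{equation}

It remains to see that the last term is zero. This follows from the existence of integral lifts of $w_2$ and $v_q$ (see \cite[Section 2]{hhz25}), but Lemma \ref{lem:stable} also gives it directly. Let $u\in TH^{q+2}(M)$ be the product of $t$ with an integral lift of $w_2$. By Lemma \ref{lem:stable}, an odd multiple of the torsion element $s(f_{u*}[M]_{ku})\in ku_q(H\Z)$ has the form $D\omega$. Then \eqref{eq:D} and \eqref{eq:adem} give
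\[ \langle v_q\cdot w_2\cdot t,[M]\rangle=\langle Sq^qu,[M]\rangle=\langle Sq^ql,D\omega\rangle=\langle Sq^{q+3}Sq^1l,\omega\rangle=0, \]
because $Sq^1l=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:spin}]
Both $H_*(K_{4n};\Q)$ and $\Omega_*^{\mathrm{Spin}}\otimes\Q$ lie in degrees divisible by $4$. Hence the reduced bordism group $\widetilde\Omega^{\mathrm{Spin}}_{8n+2}(K_{4n})$ is torsion (compare \cite[Lemma 2.1]{ya25}). The element $f_{t*}[M]_{ku}$ comes from this group, so Theorem \ref{thm:ku} yields \eqref{eq:wu} for every $t\in H^{4n}(M)$. The last term there vanishes because $w_2=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:wu}]
(1) We follow the suspension argument of \cite{cy20,ya25}. Put $d=2q+2-\dim M\ge1$, and let $e$ generate $H^d(S^d)$. For $t\in TH^{q-d}(M)$, apply Theorem \ref{thm:main} to the class $t\times e$ on $M\times S^d$. Since $e^2=0$, we get $\langle t\cdot Sq^2v_q(M),[M]\rangle=0$. Under Poincar\'e duality, the annihilator of $\rho_2(TH^{q-d}(M))$ is $\rho_2(H^{q+2}(M))$ \cite[Lemma 1]{ma62}. So $Sq^2v_q(M)$ has an integral lift, as required.

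(2) Let $z$ be the fundamental class of $X=K(\Z/2,q-1)$, and put $t=\beta z$. The operation $Sq^3Sq^1$ has excess $2<q-1$, so $Sq^3t=Sq^3Sq^1z$ is a polynomial generator of the mod $2$ cohomology ring of $X$ \cite{se53}. By \eqref{eq:D} and \eqref{eq:quad}, there is a class $\omega$ with
\[ \langle t\cdot Sq^2t,D\omega\rangle=\langle (Sq^3t)^2,\omega\rangle=1 . \]
The orientation $M\mathrm{Spin}^c\to ku$ has a section after localization at $2$, by the Anderson--Brown--Peterson splitting (\cite{abp67}, \cite[Chapter XI]{st68}). Hence an odd multiple of $D\omega$ is represented by a map $M\to X$ from a spin$^c$ manifold of dimension $2q+2$. Pulling $z$ and $t$ back to $M$ and applying Theorem \ref{thm:main}, we find
\[ 1=\langle t\cdot Sq^2t,[M]\rangle=\langle Sq^1z\cdot Sq^2v_q(M),[M]\rangle=\langle z\cdot Sq^3v_q(M),[M]\rangle. \qedhere \]
\end{proof}

\end{document}
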